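\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Odd}{Odd}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}

\title[Twenty-vertex configurations and Aztec triangles]{A bijection between twenty-vertex configurations and domino tilings of generalized Aztec triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di~Francesco proved that the configurations of the twenty-vertex model on a certain quadrangle are equinumerous with the domino tilings of the Aztec triangle. Corteel, Huang and Krattenthaler asked for an explicit bijection, and for twenty-vertex domains that match their generalized Aztec triangles. We construct a bijection for the Aztec triangle, and more generally for every generalized Aztec triangle of staircase shape. The matching domains are quadrangles with a free west boundary. The bijection is composed of explicit sign-reversing involutions by means of the involution principle. We also give a sign-free, polynomial-time bijection between twenty-vertex configurations and the Gelfand--Tsetlin patterns of Fischer and Schreier-Aigner. Thus the three families known to be counted by Di~Francesco's numbers are now linked by bijections.
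\end{abstract}

\maketitle

\section{Introduction}

Di~Francesco and Guitter \cite{DG} began the enumerative study of the twenty-vertex (20V) model with domain wall boundaries. A configuration of this model orients the edges of a piece of the triangular lattice so that three edges enter and three edges leave each vertex. On the square lattice the same ice rule gives the six-vertex model, and with it the alternating sign matrices (ASMs). Just like ASMs, 20V configurations turn out to be equinumerous with tilings that bear no visible resemblance to them.

\begin{thm}[\cite{DF}]\label{thm:DF}
There are as many 20V configurations on the quadrangle $\cQ_n$ as there are domino tilings of the Aztec triangle of size $n$.
\end{thm}

Di~Francesco's proof takes a homogeneous limit of Tsuchiya's determinant and compares it with a determinant for lattice paths. He conjectured that the common value is
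\begin{equation}\label{eq:DF}
2^{n(n-1)/2}\prod_{i=0}^{n-1}\frac{(4i+2)!}{(n+2i+1)!}=1,\,4,\,60,\,3328,\,\dots,
\end{equation}
and this has since been proved in several ways \cite{KKS,CHK,BC}. In \cite{CHK}, Corteel, Huang and Krattenthaler attach a generalized Aztec triangle $\cT(\mu,\ell)$ to every partition $\mu$, and they find a product formula when $\mu$ is a staircase. They close by asking for a bijection behind Theorem~\ref{thm:DF}, and for 20V domains whose configurations are in bijection with the tilings of their regions.

A third family counted by \eqref{eq:DF}, consisting of weighted Gelfand--Tsetlin patterns, was found by Fischer and Schreier-Aigner \cite{FSA}. Yoshida \cite{Y} recently related it to the 20V model by a probabilistic bijection. He points out that no explicit bijection is known between any two of the three families.

The present paper provides such bijections. Let $\cQ_{n,m}$ be the quadrangle with $n$ columns whose west side has $m$ vertices, with the horizontal edges on that side left free (see Definition~\ref{def:Q}). For $m=n$ these edges are forced, and we recover $\cQ_n$.

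\begin{thm}\label{thm:main}
Let $1\le n\le m$, put $\ell=m+n$ and $p=\fl{\ell/2}$, and let $\mu=(n,n-1,\dots,1,0^{p-n})$. The map constructed in Section~\ref{sec:proof} is a bijection between the 20V configurations on $\cQ_{n,m}$ and the domino tilings of $\cT(\mu,\ell)$.
\end{thm}

Every generalized Aztec triangle of staircase shape, of either type, occurs in this theorem. The case $m=n$ is the bijection that was asked for.

\begin{cor}
There is an explicit bijection between the 20V configurations on $\cQ_n$ and the domino tilings of the Aztec triangle of size $n$.
\end{cor}

Both sets in Theorem~\ref{thm:main} have known product formulas \cite{FSA,Y,CHK}, so what is new is the bijection and not the numbers. The proof uses neither these formulas nor Theorem~\ref{thm:DF}.

Our second result replaces the probabilistic bijection of \cite{Y} by a deterministic one. The patterns are defined in Section~\ref{sec:GT}.

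\begin{thm}\label{thm:GT}
Let $0\le k_1<\dots<k_n\le m-1$. There is a bijection, computable in polynomial time in both directions, between the 20V configurations on $\cQ_{n,m}$ whose occupied west edges lie in rows $k_1,\dots,k_n$ and the decorated triple-free Gelfand--Tsetlin patterns with bottom row $(k_1,\dots,k_n)$.
\end{thm}

We should state the limits of these results. No signs occur in Theorem~\ref{thm:GT}. The bijection of Theorem~\ref{thm:main}, however, rests on the involution principle of Garsia and Milne \cite{GM}. Each of its steps takes polynomial time, but we have no polynomial bound on the number of steps. It is of the same kind as the bijection of Fischer and Konvalinka \cite{FK1,FK2} for ASMs and descending plane partitions, whose language we borrow. Their bijection relates Cartesian products of the two families, whereas ours needs no auxiliary factors. We do not treat partitions $\mu$ other than staircases.

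The paper is organized as follows. Section~\ref{sec:prelim} introduces the models and the calculus of signed sets. In Section~\ref{sec:GT} we encode 20V configurations column by column and prove Theorem~\ref{thm:GT}. Section~\ref{sec:three} contains the three constructions on which Theorem~\ref{thm:main} depends, and Section~\ref{sec:proof} assembles them. We conclude with some open problems. A short list of identities is verified in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The twenty-vertex model}
We draw the triangular lattice on $\mathbb Z^2$, with $x$ increasing to the east and $y$ increasing to the south. The vertex $(x,y)$ is joined to $(x+1,y)$, $(x+1,y+1)$ and $(x,y+1)$. An edge is \emph{occupied} if it is oriented towards the east, southeast or south, and \emph{empty} otherwise. The ice rule says that, at each vertex, as many occupied edges arrive as leave.

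\begin{defn}\label{def:Q}
Let $\cQ_{n,m}=\{(x,y):1\le x\le n,\ 0\le y\le m+x-2\}$. A \emph{20V configuration} on $\cQ_{n,m}$ is an orientation of the edges incident to $\cQ_{n,m}$ that obeys the ice rule at each of its vertices, with the following conditions on edges having only one endpoint in $\cQ_{n,m}$:
\begin{enumerate}
\item the vertical edge below the lowest vertex of each column is occupied;
\item the $m$ horizontal edges to the west of column $1$ are unrestricted;
\item all others are empty.
\end{enumerate}
\end{defn}

By the ice rule, exactly $n$ of the edges in (2) are occupied.

\subsection{Generalized Aztec triangles}
Let $\mu=(\mu_1,\dots,\mu_p)$ be a partition, with zero parts allowed, and let $\ell\in\{2p,2p+1\}$.

\begin{defn}[\cite{CHK}]
The region $\cT(\mu,\ell)$ is made of diagonals numbered $0,\dots,\ell-1$. Diagonal $d$ consists of $\mu_1+\cl{d/2}$ unit squares running northeast, and its first square lies directly below the first square of diagonal $d-1$. On the last diagonal, mark the squares in positions $\mu_i+p+1-i$, $1\le i\le p$. Delete the marked squares if $\ell$ is even, and the unmarked squares of that diagonal if $\ell$ is odd.
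\end{defn}

The Aztec triangle of size $n$ is $\cT((n,\dots,1),2n)$. A \emph{Delannoy path} is a lattice path with steps $(1,0)$, $(1,1)$ and $(0,1)$.

\begin{thm}[{\cite[Sec.~3]{CHK}}]\label{thm:paths}
The domino tilings of $\cT(\mu,\ell)$ are in explicit bijection with families of $p$ vertex-disjoint Delannoy paths, the $j$th of which starts at $(-j,j)$. If $\ell=2p$, this path ends at $(\mu_j-j,p)$. If $\ell=2p+1$, it ends at $(\mu_j-j,p+1)$ and its last step is not $(1,0)$.
\end{thm}

\subsection{Signed sets}
A \emph{signed set} is a set whose elements, called \emph{terms}, each carry a sign and a monomial weight in $u_1,u_2,\dots$, with finitely many terms of each weight. Sums are disjoint unions, products are Cartesian products, and $-A$ is $A$ with its signs reversed. The coefficient $[u_1^{a_1}u_2^{a_2}\cdots]A$ is the set of terms of the indicated weight.

We read $\frac1{1-u}$ as the set of positive terms $1,u,u^2,\dots$. In this way every formula below denotes a signed set, namely the set of terms of its expansion before any cancellation.

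\begin{defn}[\cite{FK1}]
A \emph{sijection} between $A$ and $B$ is a weight-preserving, sign-reversing involution on $A-B$. We write $A\simeq B$ when a specific sijection has been constructed.
\end{defn}

If $A$ and $B$ have only positive terms, a sijection is a bijection. Sijections are composed by the involution principle \cite{GM,FK1}. Given $A\simeq B$ and $B\simeq C$, start from a term of $A$ or $C$ and apply the two involutions alternately until a term outside $B$ is reached. This gives $A\simeq C$. Indeed, the two involutions form a graph with degree $1$ on $A$ and $C$ and degree $2$ on $B$, whose components are finite, and the two ends of a path have opposite signs in $A-C$.

The ring axioms, including $A-A\simeq0$, are realized by the evident relabelings of terms. A sijection $A\simeq B$ induces sijections after adding a signed set, multiplying by one, permuting the variables or extracting a coefficient. We use these operations without comment.

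For a signed set $F$ in one variable $u$, let $\overline F$ be the set obtained by reversing the signs of the terms of odd degree. Let $\Odd F$ be the set of terms of odd degree, with their weights divided by $u$. We write $F_i$ for $F$ in the variable $u_i$, and put
\[
\cA_jF=\sum_{\sigma\in S_j}\sgn(\sigma)\,F(u_{\sigma(1)},\dots,u_{\sigma(j)}).
\]
The following signed sets are used throughout:
\begin{gather*}
X=(1+u)\cdot\frac1{1-u},\qquad U=1+uX,\qquad G_{ij}=u_i+u_jX_iX_j,\\
\beta_2=X_1+u_1u_2(1+X_1+X_1X_2),\qquad
\beta_3=1+X_1+X_1X_2+X_1X_2X_3 .
\end{gather*}

\begin{lem}\label{lem:fixed}
There are sijections
\begin{gather}
X\simeq1+u+uX,\qquad X\overline X\simeq1,\label{eq:L1}\\
g\simeq\overline g\,X\quad\text{and}\quad \Odd g\simeq\overline g\cdot\frac1{1-u}
\qquad\text{for } g\in\Big\{1+u,\ \frac1{1-u},\ U\Big\},\label{eq:L2}\\
\cA_2(\beta_2\,G_{12})\simeq0,\qquad \cA_3(\beta_3\,G_{12}G_{13}G_{23})\simeq0.\label{eq:L3}
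\end{gather}
\end{lem}

\begin{proof}
These hold as identities of power series; see the appendix. For each of them, move everything to one side. Within each weight, list the positive terms and the negative terms in the lexicographic order of the choices made in the expansion, and match the two lists in order.
\end{proof}

This finite list involves at most three variables and does not depend on $n$ or $m$. It is the only place where terms are cancelled by listing them.

\subsection{Tournaments}
Let $T$ be a tournament on a finite set of integers. The \emph{score} $s_v$ of a vertex $v$ is the number of vertices it beats, and
\[
\sgn T=(-1)^{\#\{v<w\,:\,v\text{ beats }w\}}.
\]
The scores are distinct exactly when $T$ is transitive. Otherwise, take the lexicographically first pair of vertices with equal scores and exchange their labels. This preserves the score of every vertex and reverses the sign, so it is an involution on non-transitive tournaments. We call it the \emph{tie involution}. It comes from the tournament proofs of the Vandermonde determinant \cite{Ge,ZB}, and for any signed sets $Y_1,\dots,Y_n$ it gives
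\begin{equation}\label{eq:Vand}
\prod_{v<w}(Y_w-Y_v)\simeq\sum_T\sgn T\prod_vY_v^{s_v}
\simeq\sum_{\sigma\in S_n}\sgn(\sigma)\prod_vY_v^{\sigma(v)-1}.
\end{equation}

\section{Twenty-vertex configurations and Gelfand--Tsetlin patterns}\label{sec:GT}

\subsection{Reading a configuration column by column}
Call a sequence of non-negative integers \emph{admissible} if it is weakly increasing and has no three equal entries. For $s=(s_1,\dots,s_j)$ and $k=(k_1,\dots,k_{j+1})$, write $s\prec k$ if $k_i\le s_i\le k_{i+1}$ for all $i$. Floors and ceilings of sequences are taken entrywise.

\begin{defn}\label{def:V}
Let $k$ be admissible. If $k$ has length $1$, then $\cV(k)$ is a single point. If $k$ has length $j+1\ge2$, then
\begin{equation}\label{eq:V}
\cV(k)=\bigsqcup_{\substack{P_1<\dots<P_j\\ 2k_i\le P_i\le 2k_{i+1}+1}}\cV(\cl{P/2}).
\end{equation}
\end{defn}

At most two entries of $P$ have the same value of $\cl{P_i/2}$, so $\cl{P/2}$ is again admissible.

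\begin{lem}\label{lem:V}
The 20V configurations on $\cQ_{n,m}$ whose occupied west edges lie in rows $k_1<\dots<k_n$ are in bijection with $\cV(k)$.
\end{lem}

\begin{proof}
Give the label $2y$ to the horizontal edge leaving row $y$ of a column, and the label $2y+1$ to the diagonal edge leaving that row. The edge labeled $P$ starts in row $\fl{P/2}$ and ends in row $\cl{P/2}$.

Suppose that occupied edges enter a column from the left in rows $k_1\le\dots\le k_{j+1}$, and that the occupied edges leaving it to the right have labels $P_1<P_2<\cdots$. The ice rule forces the vertical edge below row $y$ to have occupation number
\[
\#\{i:k_i\le y\}-\#\{i:\fl{P_i/2}\le y\}.
\]
This number lies in $\{0,1\}$ for every $y$, and equals $1$ at the bottom, if and only if $P$ has $j$ entries and $\fl{P/2}\prec k$. This is the condition in \eqref{eq:V}. The largest row index grows by at most one per column, so all edges stay inside $\cQ_{n,m}$.
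\end{proof}

\subsection{Triple-free patterns}
\begin{defn}
A \emph{triple-free Gelfand--Tsetlin pattern} with bottom row $k$ is a chain $t^{(1)}\prec\dots\prec t^{(n)}=k$ of admissible sequences. It is \emph{decorated} by attaching one bit to each distinct value in each of the rows $t^{(1)},\dots,t^{(n-1)}$.
\end{defn}

For strictly increasing $k$, the number of decorations is $2^{-n}$ times the weight used in \cite{FSA,Y}. Let $B(s)$ be the set of assignments of a bit to each distinct value of $s$. The next lemma is a form of the Yang--Baxter move used in \cite{DF,Y}. The point is that both of its sides are sets of bit strings of the same length.

\begin{lem}\label{lem:YB}
Let $s$ and $s'$ be admissible, of lengths $j$ and $j-1$. There is an explicit bijection
\begin{multline*}
\{P:\fl{P/2}=s,\ s'\prec\cl{P/2}\}\times B(s')\\
\longrightarrow\ B(s)\times\{P':\fl{P'/2}\prec s,\ \cl{P'/2}=s'\},
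\end{multline*}
where $P$ and $P'$ are strictly increasing.
\end{lem}

\begin{proof}
Let $a_y$ and $b_y$ be the multiplicities of $y$ in $s$ and $s'$, and put $z_y=\sum_{y'\le y}(a_{y'}-b_{y'})$. Then $a_y-z_y=b_y-z_{y-1}$. Also $z_y=0$ for $y<0$, and $z_y=1$ for large $y$. Let
\[
C(a,z)=\{d\in\{0,1\}:a-d\in\{0,1\},\ z-d\in\{0,1\}\}.
\]
A sequence $P$ or $P'$ is determined by the numbers $d_y\in\{0,1\}$ which record whether it contains $2y+1$. The conditions on $P$ say that $d_y\in C(a_y,z_y)$ for all $y$. The conditions on $P'$ say that $d_{y-1}\in C(b_y,z_{y-1})$ for all $y$.

Hence both sides are empty unless $z_y\in\{0,1,2\}$ and $|a_y-z_y|\le1$ for all $y$. Assume that this holds, and write $\chi(a)=1$ if $a=1$ and $\chi(a)=0$ otherwise. For $a,z\in\{0,1,2\}$ with $|a-z|\le1$, the set $C(a,z)$ has one or two elements, and
\[
2\log_2|C(a,z)|=\chi(a)+\chi(z)-|a-z|.
\]
Moreover $2\log_2|B(s)|=\sum_y(a_y+\chi(a_y))$, and likewise for $s'$. So both sides are products of two-element sets. Twice the number of factors on the left, minus twice the number on the right, is
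\[
\sum_y\big(\chi(z_y)-\chi(z_{y-1})\big)+\sum_y(b_y-a_y)=1-1=0.
\]
On each side, list the factors by increasing $y$, putting the choice of an edge before a decoration in the same row. Copy the string of bits from one side to the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GT}]
For admissible $s$, let $\cW(s)$ be the disjoint union of the sets $\cV(\cl{P/2})$ over all strictly increasing $P$ with $\fl{P/2}=s$. By \eqref{eq:V}, we have $\cV(k)=\bigsqcup_{s\prec k}\cW(s)$.

We define bijections $\theta:\cW(s)\to B(s)\times\cV(s)$ by induction on the length of $s$. For length $1$, record the parity of $P_1$. In general, an element of $\cW(s)$ is a triple $(P,s',w')$ with $\fl{P/2}=s$, $s'\prec\cl{P/2}$ and $w'\in\cW(s')$. Compute $\theta(w')=(b',v')$, and apply Lemma~\ref{lem:YB} to $(P,b')$ to obtain $(b,P')$. Then $(P',v')$ is an element of $\cV(s)$, and we set $\theta(P,s',w')=(b,(P',v'))$. Each step is invertible.

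We now have a bijection $\cV(k)\to\bigsqcup_{s\prec k}B(s)\times\cV(s)$. Iterating it produces a decorated pattern, row by row, after $O(n^2)$ applications of Lemma~\ref{lem:YB}. Together with Lemma~\ref{lem:V}, this proves the theorem.
\end{proof}

\section{Three sijections}\label{sec:three}

Fix $n$, $m$, $\ell$ and $p$ as in Theorem~\ref{thm:main}, and put
\begin{equation}\label{eq:psi}
\psi=(1+u)^{\ell-p-n}\Big(\frac1{1-u}\Big)^{p-n+1},\qquad
c=\overline\psi\;\overline X^{\,n-1}\cdot\frac1{1-u}.
\end{equation}
Note that $\psi$ is a product of $m-n+1$ factors, each equal to $1+u$ or $\frac1{1-u}$. Each of $c$ and $X$ has exactly one term of weight $1$, and that term is positive.

\subsection{A signed model for twenty-vertex configurations}
For a signed set $F$ in $u_1,\dots,u_j$, define
\begin{align*}
\langle F\rangle_j&=[u_1^0u_2^2\cdots u_j^{2j-2}]\ \cA_j\Big(F\prod_{i=1}^jc_i\prod_{1\le i<i'\le j}G_{ii'}\Big),\\
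\{F\}_j&=[u_1^1u_2^3\cdots u_j^{2j-1}]\ \cA_j\Big(F\prod_{i=1}^jc_i\prod_{1\le i<i'\le j}G_{ii'}\Big).
\end{align*}
Thus $\langle F\rangle_j\simeq\{u_1\cdots u_jF\}_j$. We abbreviate $X_1^{k_1}\cdots X_j^{k_j}$ to $X^k$.

\begin{lem}\label{lem:local}
Let $d\in\{2,3\}$, and let $I\subseteq\{1,\dots,j\}$ consist of $d$ consecutive integers. Let $\beta$ be $\beta_d$ written in the variables $u_i$, $i\in I$. Let $S$ be a product whose factors are only reordered when these variables are permuted. Then $\{\beta S\}_j\simeq0$.
\end{lem}

\begin{proof}
Since $I$ is an interval, permuting its variables only reorders the factors $c_i$ and the factors $G_{ii'}$ with $\{i,i'\}\not\subseteq I$. Split the sum $\cA_j$ into cosets of the symmetric group on $I$. Each coset then contributes a product in which one factor is the left-hand side of a sijection in \eqref{eq:L3}.
\end{proof}

The next result is a sijective operator formula, in the spirit of \cite{F1,FK1,FSA}. Compared with those formulas, the pair factor $G_{ij}$ contains an additional symmetric factor $u_i+u_j$, and the exponents are doubled to compensate. A factor of this kind is also used in \cite{FH}. Because of it, no division occurs later.

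\begin{prop}\label{prop:op}
For every admissible $k$ of length $j$, we have $\cV(k)\simeq\langle X^k\rangle_j$.
\end{prop}

\begin{proof}
For $j=1$, both sides consist of one positive term. Let $k$ have length $j+1\ge2$. For $1\le i\le j$, put
\[
L_i=-X_i^{k_i},\qquad R_i=X_i^{k_{i+1}+1}.
\]
We shall transform both sides into
\begin{equation}\label{eq:middle}
\sum_J\Big\{\prod_{i\in J}(-R_iL_{i+1})\prod_{i\,:\,i-1,\,i\notin J}(L_i+R_i)\Big\}_j,
\end{equation}
where $J$ runs over the subsets of $\{1,\dots,j-1\}$ without two consecutive elements.

\medskip\noindent
\emph{The signed side.} In $\langle X^k\rangle_{j+1}$ the variable $u_1$ has exponent $0$. Let $r$ be the position to which the antisymmetrizer assigns it. The factors $c$ and $X$ in that position contribute their unique terms of weight~$1$. The factor $G_{ir}$ with $i<r$ contributes $u_i$, and the factor $G_{ri}$ with $i>r$ contributes $u_iX_i$. So every other exponent is lowered by one. Deleting position $r$ changes the sign of the permutation by $(-1)^{r-1}$. After renumbering, we obtain
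\[
\langle X^k\rangle_{j+1}\simeq\Big\{\sum_{r=1}^{j+1}L_1\cdots L_{r-1}R_r\cdots R_j\Big\}_j .
\]
The sum runs over the words in $L$ and $R$ that contain no subword $RL$ of two adjacent letters. On the other hand, \eqref{eq:middle} is a sum over all words with a marked set $J$ of such subwords, counted with sign $(-1)^{|J|}$. Marking or unmarking the first subword $RL$ cancels the words that contain one. Hence $\langle X^k\rangle_{j+1}$ is in sijection with \eqref{eq:middle}.

\medskip\noindent
\emph{The 20V side.} By \eqref{eq:V} and induction,
\[
\cV(k)\simeq\sum_{P_1<\dots<P_j}\Big\{\prod_iu_iX_i^{\cl{P_i/2}}\Big\}_j
\simeq\sum_{(P,J)}(-1)^{|J|}\Big\{\prod_iu_iX_i^{\cl{P_i/2}}\Big\}_j .
\]
In both sums $2k_i\le P_i\le2k_{i+1}+1$. In the second, $P$ need not be increasing, and $J$ is any set of indices $i$ with $P_i\ge P_{i+1}$. The second sijection adds the smallest such index to $J$ or removes it.

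Fix $J$, and divide $\{1,\dots,j\}$ into blocks by joining $i$ to $i+1$ whenever $i\in J$. The sum over $P$ factors over the blocks. If $i\in J$, then
\[
2k_{i+1}\le P_{i+1}\le P_i\le2k_{i+1}+1 .
\]
Consequently $i,i+1\in J$ forces $k_{i+1}=k_{i+2}$. As $k$ has no three equal entries, only blocks of size at most $3$ occur. We evaluate the three kinds of blocks.

A block $\{i,i+1,i+2\}$, with $y=k_{i+1}=k_{i+2}$, contributes
\[
u_iu_{i+1}u_{i+2}\,(X_iX_{i+1}X_{i+2})^y\;\beta_3(u_i,u_{i+1},u_{i+2}).
\]
Lemma~\ref{lem:local}, applied to the first such block, cancels the whole summand belonging to $J$. What remains are the sets $J$ that occur in \eqref{eq:middle}.

A block $\{i,i+1\}$, with $y=k_{i+1}$, contributes, together with its sign,
\[
-u_iu_{i+1}(X_iX_{i+1})^y(1+X_i+X_iX_{i+1}).
\]
By Lemma~\ref{lem:local} with $d=2$, this may be replaced by $(X_iX_{i+1})^yX_i$, which is $-R_iL_{i+1}$.

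Finally, by \eqref{eq:L1}, a block $\{i\}$ contributes
\[
\sum_{y=k_i}^{k_{i+1}}u_i(1+X_i)X_i^y\simeq\sum_{y=k_i}^{k_{i+1}}(X_i-1)X_i^y\simeq L_i+R_i .
\]
Making these replacements from left to right yields \eqref{eq:middle}.
\end{proof}

\subsection{Summing over the west boundary}
The next identity holds for arbitrary signed sets $X_v$ and $U_v$. For $m=n$ it is a variant of the antisymmetrizer lemma of \cite{AFKNT}; see \cite{FR} for a recent formula of related type. In the specialization that we need, it evaluates the same sum as a case of Fischer's bounded Littlewood identity \cite{F2}. We prove it with a single involution.

\begin{prop}\label{prop:scan}
With $T$ running over the tournaments on $\{1,\dots,n\}$,
\begin{multline}\label{eq:scan}
\sum_{0\le k_1<\dots<k_n\le m-1}\cA_n\Big(X^k\prod_{i<j}(X_iU_j-U_i)\Big)\\
\simeq\sum_T\sgn T\prod_{v=1}^n\Big(U_v^{s_v}\sum_{e=n-1-s_v}^{m-1}X_v^{e}\Big).
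\end{multline}
\end{prop}

\begin{proof}
On the left, $k$ and the permutation $\sigma$ together give the vertices $1,\dots,n$ distinct positions $y_v\in\{0,\dots,m-1\}$, by $y_{\sigma(i)}=k_i$. For $y_v<y_w$, say that $w$ beats $v$ if the summand $X_vU_w$ is chosen, and that $v$ beats $w$ if $-U_v$ is chosen. This defines a tournament $T$.

A pair $v<w$ contributes one minus sign if $y_v>y_w$, and one if it is won by the vertex in the lower position. Exactly one of these two events occurs if and only if $v$ beats $w$. So the left-hand side is $\sum_{(T,y)}\sgn T\prod_vU_v^{s_v}X_v^{e_v}$, where
\begin{equation}\label{eq:e}
e_v=y_v+\#\{w:y_w>y_v,\ w\text{ beats }v\}.
\end{equation}
At most $m-1-y_v$ vertices lie above $v$, and at most $y_v$ lie below it. Therefore
\begin{equation}\label{eq:bounds}
n-1-s_v\le e_v\le m-1\qquad\text{for all }v.
\end{equation}
The right-hand side of \eqref{eq:scan} is the same sum, taken over all pairs $(T,e)$ that satisfy \eqref{eq:bounds}. Given such a pair, we try to recover $y$ by the following \emph{scan}.

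For $t=m-1,m-2,\dots,0$ in turn, assign to each vertex $v$ not yet placed the height
\[
h_v=e_v-\#\{\text{placed vertices that beat }v\},
\]
and call $v$ \emph{ready} if $h_v=t$. There are three cases.
\begin{enumerate}
\item If no vertex is ready, go on to $t-1$.
\item If some ready vertex $v$ beats all other ready vertices, place it at $y_v=t$ and go on to $t-1$.
\item Otherwise the scan is \emph{stuck}, and it stops.
\end{enumerate}

By induction, $h_v\le t$ for every unplaced $v$ at the start of round $t$. On the other hand, \eqref{eq:bounds} gives $h_v\ge0$ at all times. So a scan that is never stuck places every vertex, and the resulting positions satisfy \eqref{eq:e}.

Conversely, suppose that $(T,e)$ arises from $(T,y)$, and that the scan has placed exactly the vertices with $y_v>t$, in their correct positions. An unplaced vertex $v$ is then ready if and only if every position in the interval $(y_v,t]$ holds a vertex that beats $v$. If position $t$ is vacant, no vertex is ready. If it holds $w$, then $w$ is ready and beats all other ready vertices. Thus the scan recovers $y$. We have shown that $(T,y)\mapsto(T,e)$ is a bijection onto the pairs whose scan is not stuck.

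It remains to cancel the stuck pairs. Let $R$ be the set of ready vertices when the scan stops. No vertex of $R$ beats all the others, so the restriction of $T$ to $R$ is not transitive. Apply the tie involution to this restriction, leaving $e$ and all other edges unchanged. This reverses the sign. It preserves every score, and hence both \eqref{eq:bounds} and the product $\prod_vU_v^{s_v}X_v^{e_v}$.

The earlier rounds of the scan depend only on edges with a placed endpoint, so they do not change. The scores within $R$ do not change either. The new pair is therefore stuck in the same round and at the same set $R$, and our map is an involution.
\end{proof}

For example, let $n=m=3$, and let $1$ beat $2$, $2$ beat $3$, and $3$ beat $1$. Then \eqref{eq:bounds} allows $e\in\{1,2\}^3$. For $e=(2,2,1)$ the scan finds $y=(2,1,0)$. It is stuck for $e=(1,1,1)$ and $e=(2,2,2)$, and these two pairs cancel against the reversed cycle. The six pairs that are not stuck correspond to the six possible $y$.

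\subsection{Reflecting a path}
Our last sijection concerns one vertex at a time. It converts the exponent $e$ in \eqref{eq:scan} into a parity condition on the endpoint of a path.

\begin{prop}\label{prop:refl}
For $0\le s\le n-1$,
\[
\Odd(\psi\,U^s)\simeq c\,U^s\sum_{e=n-1-s}^{m-1}X^e .
\]
\end{prop}

\begin{proof}
Write $\psi\,U^s=g_1\cdots g_q$, where $q=m-n+1+s$ and each $g_t$ is one of the three sets in \eqref{eq:L2}. We claim that
\begin{equation}\label{eq:Leibniz}
\Odd(g_1\cdots g_q)\simeq\sum_{t=1}^q\overline g_1\cdots\overline g_{t-1}\,(\Odd g_t)\,g_{t+1}\cdots g_q .
\end{equation}
A term on the right is a term of $g_1\cdots g_q$ together with an index $t$ at which its factor has odd degree. For a fixed term, the signs alternate as $t$ runs through these indices, starting with $+$. Match the first index with the second, the third with the fourth, and so on. One index is left over exactly when the total degree is odd, and it has sign $+$. This proves \eqref{eq:Leibniz}.

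By \eqref{eq:L2}, the $t$th summand is in sijection with $\overline\psi\,\overline U^{\,s}\frac1{1-u}X^{r}$, where $r=q-t$. By \eqref{eq:psi}, \eqref{eq:L2} and \eqref{eq:L1},
\[
c\,U^sX^{n-1-s+r}\simeq\overline\psi\,\frac1{1-u}\,\overline U^{\,s}\,(X\overline X)^{n-1}X^r
\simeq\overline\psi\,\overline U^{\,s}\frac1{1-u}X^{r}.
\]
As $r$ runs from $0$ to $q-1$, the exponent $e=n-1-s+r$ runs from $n-1-s$ to $m-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\cV$ be the set of 20V configurations on $\cQ_{n,m}$. We construct a chain of sijections from $\cV$ to the set of tilings. Steps~1--3 apply the three propositions of the previous section, and Steps~4 and~5 turn the result into non-intersecting paths. Below, $k$ runs over the sequences $0\le k_1<\dots<k_n\le m-1$.

\medskip\noindent
{\sc Step 1:} {\it From configurations to the signed model.}
By Lemma~\ref{lem:V} and Proposition~\ref{prop:op},
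\[
\cV\simeq\sum_k\langle X^k\rangle_n .
\]

\medskip\noindent
{\sc Step 2:} {\it From the west boundary to tournaments.}
The first sijection in \eqref{eq:L1} gives
\[
X_iU_j-U_i\simeq u_jX_iX_j+(X_i-1-u_iX_i)\simeq G_{ij}.
\]
We make this replacement for each pair $i<j$, in lexicographic order, and take the symmetric factor $\prod_vc_v$ out of the antisymmetrizer. Proposition~\ref{prop:scan} then yields
\[
\cV\simeq[u_1^0u_2^2\cdots u_n^{2n-2}]\sum_T\sgn T\prod_{v=1}^n\Big(c_v\,U_v^{s_v}\sum_{e=n-1-s_v}^{m-1}X_v^e\Big).
\]

\medskip\noindent
{\sc Step 3:} {\it Reflection.}
Apply Proposition~\ref{prop:refl} to $v=1,\dots,n$ in turn. Since $[u^{2v-2}]\Odd F$ is the set $[u^{2v-1}]F$, we obtain
\[
\cV\simeq[u_1^1u_2^3\cdots u_n^{2n-1}]\ \prod_{v}\psi_v\ \sum_T\sgn T\prod_vU_v^{s_v}.
\]

\medskip\noindent
{\sc Step 4:} {\it From tournaments to permutations.}
The sum over $T$ is the expansion of $\prod_{v<w}(U_w-U_v)$. In each factor we cancel $1$ against $-1$, which leaves $u_wX_w-u_vX_v$. Now \eqref{eq:Vand}, with $Y_v=u_vX_v$, gives
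\begin{equation}\label{eq:det}
\cV\simeq\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{v=1}^n[u^{2v-1}]\,\psi\,(uX)^{\sigma(v)-1}.
\end{equation}

\medskip\noindent
{\sc Step 5:} {\it From permutations to tilings.}
Put $i=n+1-v$ and $j=n+1-\sigma(v)$. Since $\mu_i=n+1-i$, the $v$th factor in \eqref{eq:det} is
\[
[u^{\mu_i-i+j}]\,(1+u)^{\ell-p-j}\Big(\frac1{1-u}\Big)^{p-j+1}.
\]
Read the factors alternately, starting with $\frac1{1-u}$. A term $u^a$ of $\frac1{1-u}$ stands for $a$ steps $(1,0)$, and the terms $1$ and $u$ of $1+u$ stand for the steps $(0,1)$ and $(1,1)$. The $v$th factor becomes the set of Delannoy paths from the $j$th starting point to the $i$th end point in Theorem~\ref{thm:paths}. For odd $\ell$, the last factor read is $1+u$, which enforces the condition on the last step.

We now apply the Lindstr\"om--Gessel--Viennot involution \cite{GV}. If two paths meet, take the lexicographically smallest vertex that lies on two paths. Among the paths through it, take the two whose starting points have the smallest indices, and exchange their tails. Only vertex-disjoint families survive, and by planarity they have $\sigma=\mathrm{id}$.

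These families have $n$ paths, all in the half-plane $x\ge-n$. In Theorem~\ref{thm:paths}, the paths with $j>n$ are forced to be vertical and lie in $x<-n$, so they can be added in exactly one way. The theorem now identifies the surviving families with the domino tilings of $\cT(\mu,\ell)$.

\medskip
Composing Steps 1--5 gives a sijection between two sets that have only positive terms, that is, a bijection. \qed

\begin{rem}
When the induction in Proposition~\ref{prop:op} is unrolled, the chain consists of polynomially many sijections. Every term in it has size polynomial in $n$ and $m$, and each involution can be computed in polynomial time. For those of Lemma~\ref{lem:fixed}, this holds because a fixed formula has polynomially many terms of bounded degree. The bijection and its inverse can therefore be computed in polynomial space.
\end{rem}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:GT} connect the 20V configurations on $\cQ_{n,m}$, the tilings of the staircase triangles, and the decorated triple-free patterns with strictly increasing bottom row in $\{0,\dots,m-1\}$. They also give the parameter $\ell$ of \cite{CHK} a meaning in the 20V model: increasing $\ell$ by one adds one row to the quadrangle. In particular, the two types of generalized Aztec triangles belong to a single family of domains.

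The most obvious remaining problem is to remove the signs from Theorem~\ref{thm:main}, or at least to bound the running time by a polynomial. Since domino tilings can be sampled efficiently, this would give an exact polynomial-time sampler for the 20V model on $\cQ_{n,m}$. We also do not know whether our bijection can be made to respect the boundary statistics studied in \cite{DF}.

For general $\mu$ the question of \cite{CHK} stays open. Steps~2--5 carry over to any partition with $n$ non-zero parts for which all the numbers $\mu_i+n-i$, $i\le n$, are odd. Only the exponents being extracted have to be changed. The staircase is needed in Proposition~\ref{prop:op}, where some variable must have exponent $0$ at every stage of the induction. For the other partitions of this kind we obtain a signed model, but no set of 20V configurations.

\section{Appendix}

We verify that the relations in Lemma~\ref{lem:fixed} hold for the generating series. Here $\overline F(u)=F(-u)$ and $\Odd F=(F(u)-F(-u))/2u$.

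The relations \eqref{eq:L1} are immediate from $X=(1+u)/(1-u)$. We have $U=(1+u^2)/(1-u)$, so $g(u)=g(-u)X$ for each of the three series $g$. It follows that
\[
\Odd g=g(-u)\,\frac{X-1}{2u}=\frac{g(-u)}{1-u},
\]
which proves \eqref{eq:L2}.

For \eqref{eq:L3}, put $b_{ij}=1+u_i-u_j+u_iu_j$ and $\gamma_{ij}=1+X_i-X_j+X_iX_j$. Expanding, we find
\begin{align*}
(1-u_1)(1-u_2)\,G_{12}&=(u_1+u_2)\,b_{21},\\
(1-u_1)(1-u_2)\,\beta_2&=(1+u_1u_2)\,b_{12},\\
(1-u_1)(1-u_2)\,\gamma_{12}&=2\,b_{12}.
\end{align*}
Hence $\beta_2G_{12}$ and $\gamma_{12}G_{12}$ are symmetric in $u_1$ and $u_2$. The first of these facts is the first relation in \eqref{eq:L3}. For the second relation, we use
\[
2\beta_3=(1+X_3)\,\gamma_{12}+(1+X_1)\,\gamma_{23}.
\]
After multiplication by $G_{12}G_{13}G_{23}$, the first summand is symmetric in $u_1,u_2$ and the second is symmetric in $u_2,u_3$. Both are therefore annihilated by $\cA_3$.

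\end{document}
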